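# Relaxation Fluctuations in Weakly Perturbed Quantum Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation between two operators in a quantized map keeps oscillating after its classical counterpart has decayed. Random matrix theory assigns these oscillations the width $\sigma=\sqrt3/N$, for every map and every partition. We determine them rigorously for a quantized map with an arbitrarily weak invariant random perturbation. For a strip and its complement, $N^2\sigma^2\to(1+2/\beta)\sum_r\rho^{4|r|}\gamma(r)^2$. Here $\gamma$ is the normalized classical correlation function, $\beta$ is the symmetry index, and $\rho\to1$ as the perturbation is removed. The random matrix value is the term $r=0$. We also obtain the whole limiting process, for general pairs of operators, with or without time reversal symmetry.

## I. Introduction

An area preserving map $T$ of the unit torus is mixing if, for any two regions $\mathcal A$ and $\mathcal B$, the correlation

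$$C(r)=\mu(T^r\mathcal A\cap\mathcal B)-\mu(\mathcal A)\mu(\mathcal B)\tag{1.1}$$

tends to zero. In strongly hyperbolic maps the Ruelle resonances set the rate of decay. The quantized map has only $N=1/h$ levels, so the quantum analogue of (1.1) ends in quasi-periodic oscillations.

Lakshminarayan studied these relaxation fluctuations numerically [1,2]. In [1] he replaced the eigenvectors by those of the Gaussian orthogonal ensemble, found the width $\sigma\sim\sqrt3/N$, and proposed it as universal. He left open general operators and broken time reversal. Pathak [3] has since examined the same quantities in spin and random matrix models.

Random eigenvectors carry no information about $T$, whereas the size of matrix elements is expected to follow the classical power spectrum [4]. Stanford [5] estimated late time noise on this basis, assuming eigenstate thermalization. Bouverot-Dupuis *et al.* [6] argued that a late time correlator is the spectral form factor smoothed by the early time correlator, plus noise from the matrix elements. Their picture anticipates the form of our limit. It assumes that eigenvectors decouple from eigenvalues and are locally rotation invariant, an idea going back to Deutsch [7,8].

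On the rigorous side, Benigni and Cipolloni [9] proved joint Gaussianity of matrix elements for Wigner matrices, which have no underlying classical dynamics. For perturbations of a deterministic matrix there are size estimates for matrix elements [10] and Gaussian limits for eigenvector components [11]. To our knowledge, neither the variance nor the law of the relaxation fluctuations has been proved in a model that retains the classical dynamics.

We prove both here. The map is perturbed randomly, in the spirit of [7,12], and the necessary local invariance is derived from the ensemble. The width turns out to depend on the entire classical correlation function.

## II. The Quantum Correlation Function

Write $\mathrm{tr}=N^{-1}\mathrm{Tr}$. Let $P_{\mathcal A},P_{\mathcal B}$ be projectors with normalized traces $f_{\mathcal A},f_{\mathcal B}$. The correlation studied in [1] is

$$c(t)=\frac{\mathrm{Tr}(U^tP_{\mathcal A}U^{-t}P_{\mathcal B})}{Nf_{\mathcal A}f_{\mathcal B}}=1+\frac{\mathrm{Tr}(U^tAU^{-t}B)}{Nf_{\mathcal A}f_{\mathcal B}},\tag{2.1}$$

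where $A=P_{\mathcal A}-f_{\mathcal A}$ and $B=P_{\mathcal B}-f_{\mathcal B}$. We allow $A$ and $B$ to be any Hermitian matrices of norm at most one.

Let $U_0$ be the unperturbed quantum map. In the time reversal symmetric case, $\beta=1$, we use a basis in which $U_0$ is symmetric. The entrywise conjugate $\bar B$ is then the time reverse of $B$, and we put $\mathcal O=\{A,B,\bar B\}$. For $\beta=2$ we put $\mathcal O=\{A,B\}$.

Our only hypothesis is that, as $N\to\infty$, for all fixed integers $r,s$ and all $D,D'\in\mathcal O$,

$$\mathrm{tr}\,U_0^r\to\delta_{r0},\qquad \mathrm{tr}(U_0^rD)\to0,\qquad \mathrm{tr}(U_0^rDU_0^sD')\to\delta_{r+s,0}\,C_{DD'}(r).\tag{2.2}$$

The numbers $C_{DD'}(r)$ are real and bounded by one.

Condition (2.2) does not require chaos. Suppose that $T$ is piecewise smooth and that its periodic points have zero area. Suppose also that the usual correspondence holds [13,14]: $\mathrm{tr}\,\mathrm{Op}(a)\to\int a$, and

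$$\mathrm{Op}(a)\mathrm{Op}(b)\approx\mathrm{Op}(ab),\qquad U_0^{-1}\mathrm{Op}(a)U_0\approx\mathrm{Op}(a\circ T),$$

with errors vanishing in the norm $(\mathrm{tr}\,D^*D)^{1/2}$. In this norm the relations extend to piecewise continuous symbols by approximation.

If $a$ is supported in a square disjoint from its image under $T^r$, and $\chi$ is the indicator of the square, then

$$\mathrm{tr}(U_0^r\mathrm{Op}(a))\approx\mathrm{tr}(\mathrm{Op}(\chi)U_0^r\mathrm{Op}(a))\approx\mathrm{tr}\big(U_0^r\,\mathrm{Op}((\chi\circ T^r)a)\big)=0 .$$

For $r\ne0$, finitely many such squares cover all but an arbitrarily small area. Hence $\mathrm{tr}(U_0^r\mathrm{Op}(a))\to\delta_{r0}\int a$, and (2.2) follows for symbols of zero mean. For the operators in (2.1), $C_{AB}$ is the classical correlation (1.1).

## III. The Fluctuation Properties

Let $U\psi_j=e^{i\theta_j}\psi_j$ and $D_{kj}=\langle\psi_k,D\psi_j\rangle$. Denote the infinite time average at fixed $N$ by $\langle\cdot\rangle$, and define

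$$X(t)=\mathrm{Tr}(U^tAU^{-t}B)-\big\langle\mathrm{Tr}(U^tAU^{-t}B)\big\rangle,\qquad S=\langle X^2\rangle .$$

The variance of $c(t)$ is $\sigma^2=S/(Nf_{\mathcal A}f_{\mathcal B})^2$.

In the ensembles below the $\theta_j$ have a joint density, so almost surely they and $2\pi$ are rationally independent. By Weyl's theorem, time averaging makes the phases $\zeta_j=e^{it\theta_j}$ independent and uniform, a standard device in this subject [15]. Thus

$$X=\sum_{k,j}K_{kj}\zeta_k\bar\zeta_j,\qquad S=\sum_{k,j}|K_{kj}|^2,\qquad K_{kj}=(1-\delta_{kj})A_{kj}B_{jk}.\tag{3.1}$$

The matrix $K$ is Hermitian. For complementary projectors, $S$ is the eigenfunction sum of [1].

### A. The Models

Fix a real $C^3$ function $g$ on the unit circle. We draw $U$ from

$$dP(U)\propto\exp\big[N\,\mathrm{Tr}\,g(U_0^{-1}U)\big]\,dU,\tag{3.2}$$

where $dU$ is the circular orthogonal ensemble for $\beta=1$ and the circular unitary ensemble for $\beta=2$.

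Let $R$ be a unitary square root of $U_0$, symmetric if $\beta=1$. Then $U=RYR$, where $Y$ has density proportional to $\exp[N\,\mathrm{Tr}\,g(Y)]$. The law of $Y$ is invariant under orthogonal or unitary conjugation, respectively. Its eigenvalue distribution converges in probability to an equilibrium measure $\nu$ without atoms [16]. Set

$$\rho=\Big|\int z\,d\nu(z)\Big|<1 .$$

For example, take $g(z)=\tfrac12\beta\kappa\,\mathrm{Re}\,z$. Then $\rho=\kappa/2$ for $0\le\kappa\le1$, and $\rho=1-1/(2\kappa)$ for $\kappa\ge1$ [17]. At $\kappa=0$ the eigenvectors are those used in [1]. For $\kappa\ge1$ we have $\mathrm{tr}\,|U-U_0|^2\to1/\kappa$, so the perturbation is as weak as we please.

The maps $U_0$ may be the standard, kicked Harper or ordinary baker's maps. The first two are analytic and have no iterate equal to the identity, and the third has countably many periodic points, so Sec. II applies. With time reversal symmetric boundary conditions, the kicked maps become symmetric matrices on conjugation by half a kick. This leaves position projectors unchanged.

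## IV. Results

Define the damped correlations and their Fourier series by

$$\Gamma_{DD'}(r)=\rho^{2|r|}C_{DD'}(r),\qquad \Phi_{DD'}(\omega)=\sum_{r\in\mathbb Z}\Gamma_{DD'}(r)e^{-ir\omega},$$

with $0^0=1$. Put

$$\Sigma(\omega)=\Phi_{AA}(\omega)\Phi_{BB}(\omega)+\delta_{\beta1}|\Phi_{A\bar B}(\omega)|^2 .$$

**Theorem.** *Assume (2.2), draw $U$ from (3.2), and let $N\to\infty$.*

*(a) In probability,*

$$S\to\sum_{r\in\mathbb Z}\Big[\Gamma_{AB}(r)^2+\Gamma_{AA}(r)\Gamma_{BB}(r)+\delta_{\beta1}\Gamma_{A\bar B}(r)^2\Big].\tag{4.1}$$

*(b) For any finite set of integers $s$, the joint distribution over time $t$ of the values $X(t+s)$ converges weakly, in probability, to that of*

$$X_\infty(s)=\sum_{r\in\mathbb Z}\Gamma_{AB}(s-r)(E_r-1)+Z(s).\tag{4.2}$$

*The $E_r$ are independent exponential variables of mean one. The process $Z$ is independent of them, centred, stationary and Gaussian, with covariance $\int e^{is\omega}\Sigma(\omega)\,d\omega/2\pi$.*

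Both statements describe a typical single sample $U$. The perturbation enters only through the number $\rho$.

For a region of area $f$ and its complement, $B=-A$. Put $\gamma(r)=C_{AA}(r)/[f(1-f)]$. If $\beta=2$, or if $\beta=1$ and $\bar A=A$, then (4.1) becomes

$$N^2\sigma^2\to\Big(1+\frac2\beta\Big)\sum_{r\in\mathbb Z}\rho^{4|r|}\gamma(r)^2 .\tag{4.3}$$

Since $\gamma(0)=1$, the case $\rho=0$, $\beta=1$ is the result of [1]. For $\rho>0$ that value is exceeded unless all classical correlations at nonzero times vanish. In the standard map two successive positions are independent, so for vertical strips the correction begins only at $r=\pm2$.

The perturbation can also vanish with Planck's constant. Take the example of Sec. III A, and let $\kappa=\kappa_N\to\infty$ through the integers slowly enough. A diagonal argument gives $\mathrm{tr}\,|U-U_0|^2\to0$, so $U$ quantizes the same map $T$. It also gives

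$$N^2\sigma^2\to\Big(1+\frac2\beta\Big)\sum_{r\in\mathbb Z}\gamma(r)^2\in(0,\infty].\tag{4.4}$$

Thus the width is of order $1/N$ exactly when the classical correlations are square summable.

Conversely, let $\mathfrak m$ be the probability measure with Fourier coefficients $\gamma(r)$. By Wiener's lemma,

$$(1-\rho)\sum_r\rho^{4|r|}\gamma(r)^2\to\tfrac12\sum_x\mathfrak m(\{x\})^2\qquad(\rho\to1).$$

If the centred indicator of the region has a nonzero invariant component, the limit of $N\sigma$ therefore grows as $(1-\rho)^{-1/2}$. This makes precise the contrast between regular and chaotic motion observed in [1,2].

As an explicit case, take the baker's map and the strip $q<1/4$. Then $\gamma(\pm1)=1/3$ and $\gamma(r)=0$ for $|r|\ge2$. Let $G_N$ be the Fourier matrix. Conjugation by $G_N^{1/2}$ makes the quantum map symmetric, and $\bar A$ corresponds to the strip $p<1/4$. This is the image of the first strip under $T^2$, so $C_{A\bar A}(r)=C_{AA}(r-2)$. For $\beta=1$, (4.1) gives

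$$N^2\sigma^2\to2+\tfrac59\rho^4+\rho^8+\tfrac19\rho^{12}.$$

The weak perturbation limit is $11/3$, in place of $3$.

Finally, in the setting of (4.3) the process (4.2) has power spectrum $(1+2/\beta)\Phi_{AA}^2$. Since $\Phi_{AA}\ge0$, this spectrum determines the damped classical correlation function. The classical decay rates can therefore be recovered from fluctuations at arbitrarily late times.

## V. Fluctuations According to the Perturbed Ensemble

Limits of random quantities are in probability. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The symbol $\lesssim$ hides constants depending only on $g$. Let $Q_I$ be the spectral projector of $U$ on an arc $I$, and put

$$\phi^I_{DD'}(\theta)=\int_I\Phi_{DD'}(\theta-\theta')\,\frac{d\theta'}{2\pi}.$$

We first find averages over arcs. We then show that the eigenvectors in a short arc are nearly uniformly oriented, and use this to determine $K$. Four published facts are needed.

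* **(F1)** An orthogonally or unitarily invariant random matrix with a limiting eigenvalue distribution is asymptotically free from bounded deterministic matrices whose mixed traces converge [18]. That is, alternating products of centred elements of the two algebras have limiting trace zero.
* **(F2)** Let $\mathsf H$ be a normalized GUE or GOE matrix, $\Lambda$ a bounded finite family of deterministic matrices, and $p$ a fixed polynomial. Almost surely $\|p(\mathsf H,\Lambda)\|\le\|p(\mathsf s,\Lambda)\|+o(1)$, where $\mathsf s$ is semicircular and free from the $N\times N$ matrices [19].
* **(F3)** A sum of $L$ free, centred, self-adjoint elements of norm at most one has norm at most $1+2\sqrt L$ [20].
* **(F4)** With the Hilbert–Schmidt metric, $SO(n)$ and $SU(n)$ have Ricci curvature at least $(n-2)/4$. If $\mathrm{Ric}-\mathrm{Hess}\,\Psi\ge\lambda>0$, the probability measure proportional to $e^\Psi$ satisfies $\mathrm{Var}F\le\lambda^{-1}\mathbb E\|\nabla F\|_2^2$. Under it, centred 1-Lipschitz functions have $L^p$ norms $O_p(\lambda^{-1/2})$ [21].

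### A. Averages over Arcs

**Lemma 1.** *For fixed arcs $I,J$ and $D,D'\in\mathcal O$,*

$$\mathrm{tr}\,Q_I\to\frac{|I|}{2\pi},\qquad \mathrm{tr}(Q_ID)\to0,\qquad \mathrm{tr}(Q_JDQ_ID')\to\int_J\phi^I_{DD'}\,\frac{d\theta}{2\pi}.$$

*Proof.* We first show that (2.2) holds for $U$, with $\Gamma$ in place of $C$. Conjugation by $R$ turns $U$ into $U_0Y$ and preserves (2.2). Pass to a subsequence along which all mixed traces of the deterministic matrices converge. By (F1), $Y$ is free from them in the limit.

Write $Y=m+Y^\circ$ with $m=\int z\,d\nu$, and expand $\mathrm{tr}[(U_0Y)^rD(U_0Y)^sD']$. A term containing $Y^\circ$ or its adjoint is a cyclic word $y_1d_1\cdots y_kd_k$ with centred $y_i$. Each $d_i$ is of one of three kinds: a nonzero power of $U_0$, one observable between powers of $U_0$, or a product containing both observables.

The first two kinds are centred by (2.2). At most one factor is of the third kind, and we place it last. Splitting it into its trace and its centred part leaves two alternating centred products, both of trace zero. Only the term without $Y^\circ$ survives, and it equals $\delta_{r+s,0}\rho^{2|r|}C_{DD'}(r)$. The same expansion gives $\mathrm{tr}\,U^r\to\delta_{r0}$ and $\mathrm{tr}(U^rD)\to0$.

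The eigenangles are thus asymptotically uniform. We may therefore approximate $Q_I$ and $Q_J$, in the norm $(\mathrm{tr}\,D^*D)^{1/2}$, by Fejér polynomials in $U$. The lemma follows. ∎

### B. A Norm Estimate

Write $g(z)=\sum_m\hat g_mz^m$ and $h(z)=\sum_mm\hat g_mz^m$. The function $h$ is purely imaginary. Since $\sum m^2|\hat g_m|<\infty$, it is Lipschitz on unitary matrices in both norms.

**Lemma 2.** *Fix $0<\ell<1$. With probability tending to one, every arc $I$ of length at most $\ell$ satisfies*

$$\min_{c\in\mathbb C}\big\|Q_I\big(h(U_0^{-1}U)-c\big)Q_I\big\|\lesssim\ell^{1/3}.\tag{5.1}$$

*Proof.* After conjugation by $R$, the matrix $U$ becomes $W=U_0Y$ and $U_0^{-1}U$ becomes $Y$. Put

$$b=h(Y)-\mathrm{tr}\,h(Y),\qquad M=\frac1L\sum_{r=0}^{L-1}W^rbW^{-r}.$$

On the range of $Q_I$, the matrix $W$ is within $\ell/2$ of a scalar. Hence $\|Q_I(M-b)Q_I\|\lesssim L\ell$. It suffices to prove $\|M\|\lesssim L^{-1/2}+o(1)$ and to take $L=\lceil\ell^{-2/3}\rceil$.

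Condition on the eigenvalues of $Y$ and work in its eigenbasis. Then $Y$ is a fixed diagonal matrix and $U_0$ has Haar distributed eigenvectors. As in [22], take these to be the eigenvectors of a Gaussian matrix $\mathsf H$, matching the eigenvalues in order.

Let $\mathcal F$ be the semicircle distribution function. The eigenangles of $U_0$ are asymptotically uniform, so $\|U_0-e^{2\pi i\mathcal F(\mathsf H)}\|\to0$. By polynomial approximation and (F2), it suffices to bound $M$ with $U_0$ replaced by $u=e^{2\pi i\mathcal F(\mathsf s)}$. This is a Haar unitary free from the commutative algebra $\mathcal Y$ generated by $Y$.

The algebras $\mathcal Y_r=u^r\mathcal Yu^{-r}$ are free. With $Y_r=u^rYu^{-r}$ and $b_r=u^rbu^{-r}$, we have $(uY)^r=Y_1\cdots Y_ru^r$, and so

$$(uY)^rb(uY)^{-r}=(Y_1\cdots Y_{r-1})\,b_r\,(Y_1\cdots Y_{r-1})^{-1}.$$

The conjugating unitary lies in the algebra generated by $\mathcal Y_0,\dots,\mathcal Y_{r-1}$, from which $b_r$ is free. The displayed element is therefore free from that algebra, which contains all earlier terms of $M$. So the terms of $M$ are free and centred, and (F3) completes the proof. ∎

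### C. Rotations within a Window

Let $\mathcal G=SO(n)$ for $\beta=1$ and $\mathcal G=SU(n)$ for $\beta=2$. Write $v_j$ for the columns of $V\in\mathcal G$. For $\Omega$ in the Lie algebra, $\partial_\Omega$ is the derivative along $Ve^{s\Omega}$.

**Lemma 3.** *Let $n\ge8$ and $\epsilon\le1/16$. Let $V$ have density proportional to $e^\Psi$, where $\Psi$ is unchanged on reversing the signs of two columns and*

$$\|\nabla\Psi\|\le\epsilon n,\qquad|\partial_\Omega^2\Psi|\le\epsilon n\|\Omega\|_2^2 .\tag{5.2}$$

*Put $\eta=\epsilon+n^{-1/2}$. For any matrix $D$ and vectors $x_1,\dots,x_4\in\mathbb C^n$,*

$$\big\|\langle v_j,Dv_j\rangle-n^{-1}\mathrm{Tr}D\big\|_{L^2}\lesssim\eta\|D\|,\tag{5.3}$$

$$\Big\|\,n\sum_j\langle x_1,v_j\rangle\langle v_j,x_2\rangle\langle x_3,v_j\rangle\langle v_j,x_4\rangle-\mathcal W\,\Big\|_{L^2}\lesssim\eta\prod_a\|x_a\|,\tag{5.4}$$

*where*

$$\mathcal W=\langle x_1,x_2\rangle\langle x_3,x_4\rangle+\langle x_1,x_4\rangle\langle x_3,x_2\rangle+\delta_{\beta1}\langle x_1,\bar x_3\rangle\langle\bar x_2,x_4\rangle .$$

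*Proof.* Fact (F4) applies with $\lambda=n/8$, both to this measure and to Haar measure. In particular, every nonzero eigenvalue $\lambda'$ of $-\Delta$ on $\mathcal G$ is at least $n/8$.

Let $F$ be an eigenfunction with such an eigenvalue, and suppose $|\partial_\Omega F|\le\Xi(V)\|\Omega\|$. Integration by parts gives $\lambda'\,\mathbb EF=\mathbb E\,\partial_{\nabla\Psi}F$, so $|\mathbb EF|\le8\epsilon\,\mathbb E\,\Xi$. The Poincaré inequality gives $\mathrm{Var}F\lesssim n^{-1}\mathbb E\,\Xi^2$. Together,

$$\|F\|_{L^2}\lesssim\eta\,\|\Xi\|_{L^2}.\tag{5.5}$$

The function in (5.3) is a spherical harmonic of degree two in $v_j$. It is therefore an eigenfunction, and we may take $\Xi=2\|D\|$.

For (5.4), normalize the $x_a$. Each summand is a phase invariant quartic polynomial in $v_j$, and so is a sum of harmonics of degrees zero, two and four. The degree two part is $\langle v_j,D'v_j\rangle$ with $D'$ traceless, and its sum over $j$ vanishes. The degree zero part is the spherical average $\mathcal W/[n(n+2/\beta)]$.

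Consequently the function in (5.4) is an eigenfunction plus a constant of size $O(1/n)$. By the Cauchy–Schwarz inequality we may take

$$\Xi=n\sum_{a=1}^4\Big(\sum_j\prod_{a'\ne a}|\langle v_j,x_{a'}\rangle|^2\Big)^{1/2}.$$

Each $\langle v_j,x_a\rangle$ is 1-Lipschitz, and has mean zero by the sign symmetry. Its sixth moment is thus $O(n^{-3})$. Hence $\|\Xi\|_{L^2}\lesssim1$, and (5.5) proves (5.4). ∎

We now apply this to (3.2). Divide the circle into equal *windows* of small length $\ell$. Let $\mathcal J$ consist of the indices of the eigenangles in one window, with at most two prescribed indices removed. Put $n=|\mathcal J|$, and let $Q$ project onto the span of the corresponding eigenvectors.

Condition on all eigenangles, on the eigenvectors outside $\mathcal J$, and on the $\mathcal G$-orbit of the frame $(\psi_j)_{j\in\mathcal J}$. In the circular ensembles the eigenvectors are Haar distributed and independent of the eigenangles. The conditional law of the frame is therefore proportional to $e^\Psi dV$, with $\Psi=N\,\mathrm{Tr}\,g(U_0^{-1}U)$.

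Call the conditioning *admissible* if $n\ge N\ell/7$ and (5.1) holds for $Q$ at some point of the orbit. Any two matrices $U$ on the orbit differ by at most $\ell$ in norm. So (5.1) then holds on the whole orbit, with a larger constant. By Lemmas 1 and 2 there is an event $\mathcal E$, of probability tending to one, on which all these conditionings are admissible.

To verify (5.2), move along $e^{s\Omega}Ue^{-s\Omega}$ with $\Omega=Q\Omega Q$. Put

$$\tilde\Omega=U^{-1}\Omega U-\Omega,\qquad H=Q\big(h(U_0^{-1}U)-c\big)Q,$$

with $c$ the minimizer in (5.1). The matrix $\tilde\Omega$ is traceless and supported on the range of $Q$, and $\|\tilde\Omega\|_2\le\ell\|\Omega\|_2$. Differentiating the Fourier series of $g$ gives

$$\partial_\Omega\Psi=N\,\mathrm{Tr}(H\tilde\Omega)=N\,\mathrm{Tr}\big[(UHU^{-1}-H)\Omega\big],$$

$$\partial_\Omega^2\Psi=N\,\mathrm{Tr}\big[\big(\partial_\Omega h(U_0^{-1}U)\big)\tilde\Omega\big]+N\,\mathrm{Tr}\big(H[\Omega,\tilde\Omega]\big).$$

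We have $\|UHU^{-1}-H\|\le\ell\|H\|$, and projection onto the Lie algebra at most doubles the operator norm. Also $\|\partial_\Omega h(U_0^{-1}U)\|_2\lesssim\|\tilde\Omega\|_2$. Therefore

$$\|\nabla\Psi\|\lesssim N\ell\|H\|,\qquad|\partial_\Omega^2\Psi|\lesssim N\ell\,(\ell+\|H\|)\,\|\Omega\|_2^2 .$$

For every admissible conditioning, Lemma 3 thus applies with $\epsilon\lesssim\ell^{1/3}$.

**Lemma 4.** *For a fixed window $I$ and $D,D'\in\mathcal O$,*

$$\frac1N\sum_k|D_{kk}|^2\to0,\qquad\frac1N\sum_k\big|(DQ_ID')_{kk}-\phi^I_{DD'}(\theta_k)\big|^2\to0 .$$

*Proof.* Subdivide the windows into smaller windows $J$ of length $\ell'$. Rotations within $J$ leave $Q_I$ fixed. By (5.3), for $\theta_k\in J$ and on the corresponding event $\mathcal E$, the element $(DQ_ID')_{kk}$ is within $O(\ell'^{1/3})+o(1)$ in $L^2$ of $\mathrm{tr}(Q_JDQ_ID')/\mathrm{tr}\,Q_J$.

By Lemma 1 this ratio tends to the average over $J$ of the continuous function $\phi^I_{DD'}$. Let $N\to\infty$ and then $\ell'\to0$. The same argument applies to $D_{kk}$. ∎

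The quantities in Lemma 4 are bounded, so they also converge in mean.

### D. The Matrix $K$

Define the Hermitian matrix $K^0_{kj}=N^{-1}\Phi_{AB}(\theta_k-\theta_j)$.

**Lemma 5.** *We have $\|K-K^0\|\to0$. For every continuous function $w$ on the circle,*

$$\sum_{k,j}|K_{kj}|^2|w(\theta_k-\theta_j)|^2\to\int|w|^2\big(|\Phi_{AB}|^2+\Sigma\big)\frac{d\omega}{2\pi}.\tag{5.6}$$

*Proof.* Fix a window $I$ and indices $k,l$, possibly equal. Remove $k$ and $l$ from the window, and apply (5.4) to

$$(x_1,x_2,x_3,x_4)=(QA\psi_k,\;QB\psi_k,\;QB\psi_l,\;QA\psi_l).$$

These vectors are fixed by the conditioning. Since $K$ has zero diagonal, we obtain

$$n\sum_{\theta_j\in I}K_{kj}K_{jl}=\mathcal W_{kl}+e_{kl},\tag{5.7}$$

where

$$\mathcal W_{kl}=(AQB)_{kk}(BQA)_{ll}+(AQA)_{kl}(BQB)_{lk}+\delta_{\beta1}(AQ\bar B)_{kl}(\bar BQA)_{kl},$$

$$\mathbb E\big[1_{\mathcal E}|e_{kl}|^2\big]\lesssim\big(\ell^{2/3}+o(1)\big)\,\mathbb E[m_km_l],\qquad m_k=(AQ_IA)_{kk}(BQ_IB)_{kk}.$$

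*The error terms.* Since $\phi^I=O(\ell)$, Lemma 4 gives $N^{-1}\sum_k\mathbb E\,m_k^2\lesssim\ell^4+o(1)$. On $\mathcal E$, both

$$\frac1N\sum_k|e_{kk}|\qquad\text{and}\qquad\Big(\frac1{N^2}\sum_{k,l}|e_{kl}|^2\Big)^{1/2}$$

therefore have expectation $O(\ell^{7/3})+o(1)$. Divide (5.7) by $n\sim N\ell/2\pi$ and sum over the $2\pi/\ell$ windows. The errors contribute $O(\ell^{1/3})+o(1)$ in mean, both to the sum of the moduli of the diagonal entries of $K^2$ and to its Hilbert–Schmidt norm.

We may also replace $Q$ by $Q_I$ in $\mathcal W_{kl}$. The change is bounded by a sum of terms $|D_{kk}|$, $|D_{ll}|$ and $|D_{kl}|$ with $D\in\mathcal O$. These vanish in mean square by Lemma 4 and by the bound

$$N^{-2}\sum_{k,l}|D_{kl}|^2\le\|D\|^2/N,\tag{5.8}$$

which holds for any matrix.

*Proof of (5.6).* Take $l=k$ and sum over $\theta_k$ in a window $J$. By Lemmas 1 and 4, apart from the errors just estimated, the sum of $|K_{kj}|^2$ over $\theta_k\in J$, $\theta_j\in I$ tends to

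$$\frac{2\pi}{\ell}\int_J\Big(|\phi^I_{AB}|^2+\phi^I_{AA}\phi^I_{BB}+\delta_{\beta1}|\phi^I_{A\bar B}|^2\Big)\frac{d\theta}{2\pi}.$$

Let $\theta_I$ be the midpoint of $I$. As $\ell\to0$, we have $(2\pi/\ell)\phi^I_{DD'}(\theta)-\Phi_{DD'}(\theta-\theta_I)\to0$ uniformly. Summing over $I$ and $J$ and letting $\ell\to0$ proves (5.6) for $w=1$. For general $w$, first replace it by its value at the midpoints of each pair of windows.

*Proof of the norm estimate.* Define the Hermitian matrix

$$K^1_{kl}=\frac1N\int\Phi_{AB}(\theta_k-\theta)\,\Phi_{AB}(\theta-\theta_l)\,\frac{d\theta}{2\pi}.$$

By (5.8), the last two terms of $\mathcal W_{kl}$ vanish in mean square over $(k,l)$. By Lemma 4, the first may be replaced by $\phi^I_{AB}(\theta_k)\overline{\phi^I_{AB}(\theta_l)}$. Summing (5.7) over windows and letting $\ell\to0$ gives $\|K^2-K^1\|_2\to0$.

Next consider $(KK^0)_{kl}=N^{-1}\sum_jK_{kj}\Phi_{AB}(\theta_j-\theta_l)$. Since $\sum_j|K_{kj}|\le1$, we may replace $\theta_j$ by the midpoint of its window, at a Hilbert–Schmidt cost that vanishes with $\ell$. Moreover,

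$$\sum_{\theta_j\in I}K_{kj}=(AQ_IB)_{kk}-1_{\{\theta_k\in I\}}A_{kk}B_{kk}.$$

Lemma 4 therefore gives $\|KK^0-K^1\|_2\to0$. Taking adjoints gives the same for $K^0K$. Equidistribution of the eigenangles gives it for $(K^0)^2$. Hence

$$\|K-K^0\|^2\le\big\|K^2-KK^0-K^0K+(K^0)^2\big\|_2\to0 .\qquad∎$$

### E. The Time Average

Part (a) of the theorem follows from (3.1), from (5.6) with $w=1$, and from Parseval's identity.

For part (b), take finitely many real coefficients $c_s$ and put $w(\omega)=\sum_sc_se^{is\omega}$. The combination $\sum_sc_sX(t+s)$ is the quadratic form (3.1) with matrix

$$\tilde K_{kj}=w(\theta_k-\theta_j)K_{kj}.$$

Define $\tilde K^0$ from $K^0$ in the same way. Multiplication by $w$ is a finite linear combination of conjugations by diagonal unitaries, so $\|\tilde K-\tilde K^0\|\to0$. The Euclidean norms $s_k$ of the rows of $\tilde K$ then satisfy

$$\max_ks_k\le\|\tilde K-\tilde K^0\|+O(N^{-1/2})\to0 .$$

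We replace the $\zeta_k$, one at a time, by standard complex Gaussians, following Lindeberg's method [23]. The first two moments of the real and imaginary parts agree. Because the diagonal of $\tilde K$ vanishes, the form is affine in each $\zeta_k$. The coefficient $\sum_j\tilde K_{kj}\bar\zeta_j$ has fourth absolute moment at most $2s_k^4$. By Taylor's formula, the characteristic function at any fixed argument changes in total by

$$O\Big(\sum_ks_k^3\Big)=O\big(\|\tilde K\|_2^2\,\max_ks_k\big)\to0 .$$

The Gaussian form has cumulants $(p-1)!\,\mathrm{Tr}\,\tilde K^p$. The first is zero. The Fourier coefficients of $w\Phi_{AB}$ are $\lambda_r=\sum_sc_s\Gamma_{AB}(s+r)$, so (5.6) shows that the second tends to

$$\sum_r\lambda_r^2+\int|w|^2\,\Sigma\,\frac{d\omega}{2\pi}.$$

For $p\ge3$,

$$\big|\mathrm{Tr}\,\tilde K^p-\mathrm{Tr}(\tilde K^0)^p\big|\le p\,\|\tilde K-\tilde K^0\|\,\max\big(\|\tilde K\|_2,\|\tilde K^0\|_2\big)^{p-1}\to0 .$$

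Equidistribution of the eigenangles gives $\mathrm{Tr}(\tilde K^0)^p\to\sum_r\lambda_r^p$.

The limits are exactly the cumulants of $\sum_sc_sX_\infty(s)$. This variable has exponential tails and is determined by its moments. The Cramér–Wold theorem completes the proof. ∎

The origin of the exponential variables can now be read off. The quadratic form of $K^0$ equals $\sum_r\Gamma_{AB}(r)\,|\mathrm{Tr}\,U^{t-r}|^2/N$, the smoothed form factor of [6]. The remainder $K-K^0$ has vanishing operator norm but finite Hilbert–Schmidt norm, and it produces the Gaussian part.

## VI. Summary

We have found the variance and the limiting process of the relaxation fluctuations for quantized maps under an arbitrarily weak invariant perturbation. The results cover general pairs of operators, both symmetry classes, and regular as well as chaotic classical motion. The random matrix variance is multiplied by the sum of the squared normalized classical correlations. The perturbation damps these correlations and has no other effect on the limit.

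The theorem concerns perturbed maps, and we have no explicit rate for $\kappa_N$ in (4.4). That the same formula holds for a generic unperturbed map remains a conjecture. The perturbation also destroys parity, so the parity symmetric cases of [1] are not covered. The $1/N$ correction to the mean $\langle c\rangle$ and averages over finite time intervals need finer estimates than those given here.
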